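\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}
\def\lam{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\av}{\overline{\alpha}}
\newcommand*{\cI}{\mathcal I}
\newcommand*{\cT}{\mathcal T}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[The average size of independent sets: a short proof]{On the average size of independent sets \\ in triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies, Jenssen, Perkins, and Roberts showed that the independent sets of an $n$-vertex triangle-free graph of maximum degree $d$ have average size at least $(1+o_d(1))\frac{\log d}{d}n$, and that the constant $1$ cannot be improved. We give a short, elementary proof of both statements, and of their extension to the hard-core model. The lower bound condenses the original argument to the AM--GM inequality for two polynomials. Tightness, originally derived from a local limit theorem for random regular graphs, follows from the ratio of consecutive first moments in a binomial random graph.

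In a separate final section we show that the lower bound remains true when $d$ is the average degree, as conjectured by Buys, van den Heuvel, and Kang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Typical independent sets in triangle-free graphs}

Sharpening a theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, Shearer~\cite{Sh83} found an independent set of size $(1+o_d(1))\frac{\log d}{d}n$ in every triangle-free graph with $n$ vertices and average degree $d$. (Logarithms are natural, and $o_d(1)$ tends to zero as $d\to\infty$.) Davies, Jenssen, Perkins, and Roberts~\cite{DJPR} showed that, under a bound on the maximum degree, the average independent set is already this large. Write $\cI(G)$ for the family of independent sets of $G$.

\begin{theorem}[\cite{DJPR}]\label{thm:avg}
Every triangle-free graph $G$ with $n$ vertices and maximum degree $d$ satisfies
\[ \frac{1}{|\cI(G)|}\sum_{I\in\cI(G)}|I| \ge (1+o_d(1))\frac{\log d}{d}\,n, \]
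and the constant $1$ cannot be increased.
\end{theorem}

Our aim is a simpler proof of this theorem, including its last clause. The companion counting result takes only a few more lines.

\begin{theorem}[\cite{DJPR}]\label{thm:count}
Every triangle-free graph $G$ with $n$ vertices and maximum degree $d$ satisfies
\[ \log|\cI(G)| \ge \left(\frac12+o_d(1)\right)\frac{\log^2 d}{d}\,n, \]
and the constant $1/2$ cannot be increased.
\end{theorem}

The proof of the lower bound in~\cite{DJPR} builds on arguments of Shearer~\cite{Sh95} and Alon~\cite{Alon}, and as reported there, Shearer sketched it in a 1998 lecture. One computes two conditional probabilities, expresses the expected size in two ways through an auxiliary random variable, and optimizes over the law of that variable. A variance calculation then allows a change of measure. The survey~\cite{DK} presents this argument in the framework of local occupancy, and the survey~\cite{Morris} gives the Shearer--Alon version, which loses a constant factor. In Section~\ref{sec:lower} all these steps are replaced by three evaluations of a polynomial and a single lemma, used twice. For this half the gain is one of economy: the idea of summing over the subsets of a neighborhood belongs to the works just cited, and our first use of the lemma is the Jensen step of~\cite{DJPR} in algebraic form.

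The larger simplification is in the proof of tightness, where the method is different. The argument in~\cite{DJPR} estimates the density of the translation invariant hard-core measure on the infinite $d$-regular tree. It then transfers the estimate to finite graphs by a deep theorem of Bhatnagar, Sly, and Tetali~\cite{BST} on random regular graphs. We need neither step. To show that some graph has average independent set size below $s$, it is enough that $\sum_{I\in\cI(G)}(|I|-s)$ has negative expectation for a random $G$, and this is a first moment calculation. Buys, van den Heuvel, and Kang~\cite[Section~3]{BHK} used the first moment in the binomial random graph to bound the \emph{number} of independent sets. The average size is a ratio, and the point of our argument is that its denominator never has to be estimated. In effect we weight each graph by its number of independent sets, as in the planted model (see e.g.~\cite{CE}). The only result we quote is Harris's inequality.

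\subsection{General fugacities}

As in~\cite{DJPR}, we work with the \emph{hard-core model} at fugacity $\lam>0$, which gives each $I\in\cI(G)$ probability $\lam^{|I|}/P_G(\lam)$, where $P_G(\lam)=\sum_{I\in\cI(G)}\lam^{|I|}$. The expected size of $I$ is
\[ \av_G(\lam)=\frac{\lam P_G'(\lam)}{P_G(\lam)}, \]
and $\av_G(\lam)/n$ is called the \emph{occupancy fraction}. Theorem~\ref{thm:avg} concerns $\av_G(1)$. Let $W$ be the inverse of $y\mapsto ye^y$ on $[0,\infty)$, so that $e^{-W(z)}=W(z)/z$ for $z>0$, and $W(z)\sim\log z$ as $z\to\infty$. We recover the general bound of~\cite{DJPR} exactly.

\begin{theorem}[\cite{DJPR}]\label{thm:occ}
If $G$ is triangle-free with $n$ vertices and maximum degree $d\ge1$, then for all $\lam>0$,
\begin{equation}\label{eq:occ}
\frac1n\av_G(\lam)\ge\frac{\lam}{1+\lam}\,\frac{W(d\log(1+\lam))}{d\log(1+\lam)}.
\end{equation}
\end{theorem}

The matching examples are supplied by the next statement. It shows that \eqref{eq:occ}, extended by monotonicity in $\lam$, is asymptotically tight throughout the range $\lam=O_d(1)$ treated in~\cite{DJPR}.

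\begin{theorem}\label{thm:tight}
Fix $\theta\in(0,1)$ and let $d$ be sufficiently large. For every $\lam>0$ there is a triangle-free graph of maximum degree $d$ whose occupancy fraction is at most
\[ \frac{W(\lam d)}{\theta d}+\frac{2}{d^3}. \]
\end{theorem}

Theorem~\ref{thm:avg} is proved in Sections~\ref{sec:lower} and~\ref{sec:random}. Section~\ref{sec:average}, on which nothing else depends, extends the lower bound to graphs of given average degree.

\section{Bounding the occupancy fraction}\label{sec:lower}

For a nonzero polynomial $g$ with nonnegative coefficients, put $M_g(x)=xg'(x)/g(x)$. We use the standard fact that $\log g$ is convex in $\log x$ (cf.~\cite[Section~2.7]{SS}), in the following form.

\begin{lemma}\label{lem:amgm}
If $0<a<b$, then
\[ M_g(a)\le\frac{\log(g(b)/g(a))}{\log(b/a)}\le M_g(b). \]
\end{lemma}

\begin{proof}
Write $g(x)=\sum_kc_kx^k$. By the weighted AM--GM inequality,
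\[ \frac{g(b)}{g(a)}=\sum_k\frac{c_ka^k}{g(a)}\left(\frac ba\right)^k\ge\left(\frac ba\right)^{M_g(a)}, \]
and the same holds with $a$ and $b$ exchanged.
\end{proof}

Let $N(v)$ be the neighborhood of a vertex $v$, and let $N(J)=\bigcup_{v\in J}N(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Write $P=P_G(\lam)$ and $P'=P_G'(\lam)$, and consider the polynomial
\[ f(x)=\sum_{v\in V(G)}\ \sum_{I\in\cI(G)}\lam^{|I\setminus N(v)|}(x-1)^{|I\cap N(v)|}. \]
Since $G$ is triangle-free, once $v$ and $J=I\setminus N(v)$ are fixed, $I\cap N(v)$ ranges over all subsets of $N(v)\setminus N(J)$. The corresponding terms sum to $\lam^{|J|}x^{|N(v)\setminus N(J)|}$, so $f$ has nonnegative coefficients. From the definition,
\begin{equation}\label{eq:values}
f(1+\lam)=nP,\qquad
f'(1+\lam)=\sum_{I}\lam^{|I|-1}\sum_{u\in I}\deg(u)\le dP',\qquad
f(1)=(1+\lam)P'.
\end{equation}
For the last identity, note that the independent sets missing $N(v)$ come in pairs $I$, $I\setminus\{v\}$ with $v\in I$, and each pair contributes $(1+\lam)\lam^{|I|-1}$.

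Define $y\ge0$ by
\begin{equation}\label{eq:y}
e^{-y}=\frac{f(1)}{f(1+\lam)}=\frac{1+\lam}{\lam}\cdot\frac{\av_G(\lam)}{n}.
\end{equation}
By Lemma~\ref{lem:amgm} and \eqref{eq:values},
\[ \frac{y}{\log(1+\lam)}\le M_f(1+\lam)\le de^{-y}. \]
Thus $y\le W(d\log(1+\lam))$, which is \eqref{eq:occ}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:avg}]
Since $y\le W(d\log(1+\lam))\le W(\lam d)$, we have
\begin{equation}\label{eq:clean}
\frac1n\av_G(\lam)\ge\frac{W(\lam d)}{(1+\lam)d}.
\end{equation}
At $\lam=1/\log d$ the right side is $(1+o_d(1))\frac{\log d}{d}$. By Lemma~\ref{lem:amgm} the function $\av_G=M_{P_G}$ is nondecreasing, so the same bound holds at $\lam=1$.
\end{proof}

\section{The number of independent sets}\label{sec:count}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:count}]
We integrate \eqref{eq:occ}, as in~\cite{DJPR}. Put $w=W(d\log(1+\lam))$. The substitution $ue^u=d\log(1+t)$ gives
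\begin{equation}\label{eq:count}
\frac1n\log P_G(\lam)=\int_0^\lam\frac{\av_G(t)}{nt}\,\mathrm dt
\ge\int_0^\lam\frac{e^{-W(d\log(1+t))}}{1+t}\,\mathrm dt
=\int_0^w\frac{1+u}{d}\,\mathrm du=\frac{w^2+2w}{2d}.
\end{equation}
At $\lam=1$ we have $w\sim\log d$.
\end{proof}

\section{Binomial random graphs}\label{sec:random}

In the random graph $G(n,p)$, an event is \emph{decreasing} if it is preserved by deleting edges. Harris's inequality~\cite{Harris} states that decreasing events $A_1,\dots,A_r$ satisfy $\Pr[\bigcap_iA_i]\ge\prod_i\Pr[A_i]$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $G=G(n,p)$ with $n=d^7$ and $p=\theta d/n$. Let $\cT$ be the event that $G$ has no triangle and no vertex of degree greater than $d$. By Markov's inequality,
\[ \Pr[\deg(v)>d]\le\theta^d\E\theta^{-\deg(v)}\le c^d,\qquad\text{where }c=\theta e^{1-\theta}<1. \]
So for every vertex set $K$ and all large $d$, Harris's inequality gives
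\begin{equation}\label{eq:harris}
\Pr[\cT\mid K\text{ is independent}]\ge(1-p^3)^{\binom n3}(1-c^d)^n\ge e^{-d^3}.
\end{equation}

The independent sets of size $k$ have expected total weight $w_k=\binom nk\lam^k(1-p)^{\binom k2}$. Put $m=\lceil W(\lam d)/p\rceil$. We may assume that $m\le n$, since otherwise the claimed bound exceeds $1$. For $m\le k\le n$ we have $pke^{pk}\ge\lam d$, and so
\begin{equation}\label{eq:ratio}
\frac{w_{k+1}}{w_k}=\lam\,\frac{n-k}{k+1}(1-p)^k\le\frac{\theta\lam d}{pke^{pk}}\le\theta.
\end{equation}
Let $s=m+d^4$. In the following sum we bound the positive terms by \eqref{eq:ratio}. Of the negative terms we keep only those with $|I|=m$, and bound them by \eqref{eq:harris}. For large $d$ this gives
\[
\E\Bigg[\mathbf 1_{\cT}\sum_{I\in\cI(G)}(|I|-s)\lam^{|I|}\Bigg]
\le w_m\Bigg(\theta^{d^4}\sum_{j\ge1}j\theta^j-d^4e^{-d^3}\Bigg)<0.
\]
Hence some $G\in\cT$ has $\av_G(\lam)<s$. Adding a disjoint star $K_{1,d}$ makes the maximum degree exactly $d$ and raises $\av_G(\lam)$ by at most $d$. The resulting occupancy fraction is at most $(s+d)/n\le W(\lam d)/(\theta d)+2/d^3$.
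\end{proof}

Taking $\lam=1$ and $\theta$ arbitrarily close to $1$ completes the proof of Theorem~\ref{thm:avg}.

More generally, for $\lam=O_d(1)$ the infimum of the occupancy fraction over triangle-free graphs of maximum degree $d$ is $(1+o_d(1))W(\lam d)/d$. The lower bound is \eqref{eq:clean} at fugacity $\min\{\lam,1/\log d\}$, together with monotonicity. The upper bound follows from Theorem~\ref{thm:tight} when $\lam\ge d^{-2}$. For smaller $\lam$, equation \eqref{eq:y} bounds the occupancy fraction by $\lam\sim W(\lam d)/d$. Unlike~\cite{BST}, this argument gives no description of the model on a typical regular graph, but the theorems do not require one.

\begin{proof}[Proof of tightness in Theorem~\ref{thm:count}]
Keep the notation above, with $\lam=1$. For $1\le k\le n$ and $x=pk$, the bound $\binom nk\le(en/k)^k$ gives, as in~\cite{BHK},
\[ \log w_k\le\frac1p\left(x\log\frac ex+x\log d-\frac{x^2}{2}\right)+\frac d2\le\frac1p\left(1+\frac{\log^2d}{2}\right)+\frac d2. \]
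Since $\Pr[\cT]\ge e^{-d^3}$, some $G\in\cT$ has
\[ |\cI(G)|\le e^{d^3}\sum_{k=0}^nw_k\le\exp\left[\left(\frac1{2\theta}+o_d(1)\right)\frac{\log^2d}{d}\,n\right]. \]
Adding the star multiplies this by only $2^d+1$, and $\theta$ may be taken arbitrarily close to $1$.
\end{proof}

\section{On graphs of given average degree}\label{sec:average}

Buys, van den Heuvel, and Kang~\cite[Section~4]{BHK} conjectured that the bound in Theorem~\ref{thm:avg} holds when $d$ is the average degree. Davies~\cite{Davies} proved the integrated bound \eqref{eq:count} in that setting. Bounds on the occupancy fraction in terms of the degree sequence are known when $\lam$ is small in terms of the maximum degree~\cite{DST,DSST}. So far we have applied only one of the two inequalities in Lemma~\ref{lem:amgm} to $f$. The other leads to the following result, which to our knowledge is new.

\begin{theorem}\label{thm:avgdeg}
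If $G$ is triangle-free with $n$ vertices and average degree $d>0$, then \eqref{eq:occ} holds for all $\lam>0$. In particular, $\av_G(1)\ge(1+o_d(1))\frac{\log d}{d}n$.
\end{theorem}

This confirms the conjecture, though not the more precise non-asymptotic version also proposed in~\cite{BHK}. The additional ingredient is a lower bound on the variance by the Cauchy--Schwarz inequality, an idea that goes back to Ginibre~\cite{Ginibre}.

\begin{proof}
Take $f$ and $y$ as in Section~\ref{sec:lower}, and write $\av=\av_G(\lam)$ and $\mu=\log(1+\lam)$. Draw $I$ from the hard-core model, let $U=V(G)\setminus N(I)$, and let $e(U)$ be the number of edges inside $U$. Grouping the terms of $f$ as before gives $f(x)=P\cdot\E\sum_{v\in U}x^{|N(v)\cap U|}$. So \eqref{eq:values} and Lemma~\ref{lem:amgm} give
\begin{equation}\label{eq:D}
\lam\E|U|=(1+\lam)\av\qquad\text{and}\qquad D:=\frac{2\E e(U)}{\E|U|}=M_f(1)\le\frac y\mu.
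\end{equation}

Let $\xi_v$ be $1$ if $v\in I$, $-\lam$ if $v\in U\setminus I$, and $0$ otherwise. Pairing each $I\ni v$ with $I\setminus\{v\}$ shows that $\E\xi_v^2=(1+\lam)\Pr[v\in I]$, and that $\E[\xi_vh]=0$ whenever $h$ is a function of $I\setminus\{v\}$. It follows that $\E\xi_v=0$, that $\E[\xi_v|I|]=\Pr[v\in I]$, and that $\E[\xi_u\xi_v]=0$ for distinct nonadjacent $u,v$. For adjacent $u,v$, the product $\xi_u\xi_v$ is $\lam^2$ if $u,v\in U$, and $0$ otherwise. Thus $X=\sum_v\xi_v$ satisfies
\[ \E X=0,\qquad \E[X|I|]=\av,\qquad \E X^2=(1+\lam)\av+2\lam^2\E e(U)=(1+\lam)(1+\lam D)\av. \]
Differentiating $\av=\lam P'/P$ and applying the Cauchy--Schwarz inequality, we obtain
\[ \lam\frac{\mathrm d\av}{\mathrm d\lam}=\var(|I|)\ge\frac{\av^2}{\E X^2}=\frac{\av}{(1+\lam)(1+\lam D)}. \]
By \eqref{eq:y}, \eqref{eq:D}, and $\lam\ge\mu$, this gives
\[ \frac{\mathrm dy}{\mathrm d\mu}=\frac1\lam-\frac{1+\lam}{\av}\,\frac{\mathrm d\av}{\mathrm d\lam}\le\frac{D}{1+\lam D}\le\frac{D}{1+\mu D}\le\frac{y}{\mu(1+y)}. \]
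Equivalently, $ye^y/\mu$ is nonincreasing in $\mu$.

Finally, $0\le y/\mu\le M_f(1+\lam)$, and by the identities in \eqref{eq:values}, $M_f(1+\lam)\to\frac1n\sum_u\deg(u)=d$ as $\lam\to0$. Hence $\limsup_{\mu\to0}ye^y/\mu\le d$. Therefore $ye^y\le d\mu$ for every $\lam>0$, which is \eqref{eq:occ}. The bound on $\av_G(1)$ follows as in Section~\ref{sec:lower}.
\end{proof}

\end{document}
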